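\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\Capac}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title{Exceptional parameters of random matrix products: full capacity}
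\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $T_n(a)$ be a product of $n$ independent, identically distributed matrices in $\SL$ that depend monotonically on a real parameter $a$ and satisfy Furstenberg's conditions. We prove that, almost surely, the parameters with $\liminf_n \frac1n\log\|T_n(a)\|=0$ have full logarithmic capacity in every interval where uniform hyperbolicity fails. In particular, in the one-dimensional Anderson model with any bounded non-constant potential, the exceptional energies have the same capacity as the spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Given a compact interval $J$ and independent, identically distributed random maps $F_1,F_2,\ldots$ in $C(J,\SL)$, consider the products
$$T_n(a)=F_n(a)\cdots F_1(a),\qquad a\in J.$$
Let $\cS$ be the support of the law of $F_1$. We assume throughout that:
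\begin{enumerate}[({A}1)]
\item for every $a\in J$, the group generated by $\{F(a):F\in\cS\}$ is unbounded and leaves no finite union of lines invariant;
\item the maps in $\cS$ are uniformly bounded and uniformly Lipschitz;
\item there is $\kappa>0$ such that $\arg F(b)v-\arg F(a)v\geq\kappa(b-a)$ for all $F\in\cS$, $v\neq0$ and $a<b$, the argument being continuous in the parameter.
\end{enumerate}
By Furstenberg's theorem \cite{Fur}, for each fixed $a$ the sequence $\frac1n\log\|T_n(a)\|$ converges almost surely to a number $\lambda(a)>0$. The null set depends on $a$. This leaves room for the random sets of \emph{exceptional parameters}
$$S_0=\Big\{a:\liminf_{n\to\infty}\tfrac1n\log\|T_n(a)\|=0\Big\}\ \subseteq\ S_e=\Big\{a:\liminf_{n\to\infty}\tfrac1n\log\|T_n(a)\|<\lambda(a)\Big\}.$$
A parameter $a$ is \emph{uniformly hyperbolic} if there are $c>0$ and $L>1$ such that every product of $n$ matrices from $\{F(a):F\in\cS\}$ has norm at least $cL^n$. We write $\Sigma$ for the set of the remaining parameters. For the Anderson model, $\Sigma$ is the spectrum.

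The study of exceptional parameters goes back to Goldsheid \cite{Gol}. Gorodetski and Kleptsyn \cite{GK} introduced the setting above, for $C^1$ maps and with $\Sigma=J$. They proved that almost surely $S_0$ is a dense $G_\delta$ set, while $S_e$ has Hausdorff dimension zero. For Schr\"odinger cocycles, Goldsheid and Sodin \cite{GS} showed that the Hausdorff measure $\mathcal H^\rho(S_e)$ vanishes for every gauge $\rho$ with $\int_0\rho(t)\,dt/t<\infty$. Shamis and Sodin \cite{SS} showed that this condition is sharp when the potential has a sufficiently regular distribution.

These results leave open the logarithmic capacity of $S_0$ and $S_e$. Indeed, Frostman's criterion for positive capacity asks for positive measure in one of the gauges that \cite{GS} rules out. The capacity question motivated the work of Kleptsyn and Quintino \cite{KQ} and of Quintino \cite{Qui}. They answered it for model $G_\delta$ sets, built from intervals whose centres are equally spaced or independent. To our knowledge, it has remained open for the sets $S_0$ and $S_e$ themselves. Our main result settles it.

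\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}[\normalfont(a)]
\item Almost surely, for every open set $V\subseteq\Sigma$,
$$\Capac(S_0\cap V)=\Capac(S_e\cap V)=\Capac(V).$$
In particular, $\Capac(S_0)=|J|/4$ in the setting of \cite{GK}.
\item Let $\rho$ be a gauge such that, near $0$, the function $\rho(t)\log(1/t)$ is non-decreasing and $\rho(t)\log^2(1/t)$ is non-increasing. If $\int_0\rho(t)\,dt/t=\infty$, then almost surely $\mathcal H^\rho(S_0\cap V)=\infty$ for every non-empty open set $V\subseteq\Sigma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:anderson}
Let $\omega_1,\omega_2,\ldots$ be independent copies of a bounded non-constant real random variable, and let
$$T_n(E)=\Pi(E-\omega_n)\cdots\Pi(E-\omega_1),\qquad \Pi(s)=\begin{pmatrix}s&-1\\1&0\end{pmatrix},\qquad \Sigma=[-2,2]+\supp\omega_1.$$
Almost surely, $\Capac(S_0\cap V)=\Capac(\Sigma\cap V)$ for every open set $V\subseteq\R$. For $\rho$ as in Theorem \ref{thm:main}(b), almost surely $\mathcal H^\rho(S_0\cap V)=\infty$ for every open set $V$ meeting $\Sigma$.
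\end{corollary}

Part (b) covers the gauges $1/\log\frac1t$, $1/(\log\frac1t\,\log\log\frac1t)$, and so on. It asks more regularity of the gauge than \cite{SS} does, but none of the distribution, so it applies to Bernoulli potentials.

The proof builds on an idea of Contreras, Cruz-Zamorano, Kourou and Rodr\'iguez-Piazza \cite{CCKR}. To show that $n$ translates of a non-polar set have almost the capacity of $[0,n]$, they place the equilibrium measure of the small set on each translate, and weight it by the equilibrium measure of the interval. In our problem the pieces are exponentially small in $n$, so their self-energy is bounded but does not tend to zero. It can be removed by averaging over scales.

\begin{theorem}\label{thm:potential}
Let $U,G\subset\R$ be bounded open sets. Suppose that there is $C>0$ such that
$$\Capac(U\cap I)\geq\exp(-C/|I|)\qquad\text{for every open interval }I\subseteq G.$$
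Then $\Capac(U\cap V)=\Capac(V)$ for every open set $V\subseteq G$.
\end{theorem}

Redistribution of measures and averaging over scales are also the tools of \cite{KQ,Qui}, and Theorem \ref{thm:potential} is close in spirit to those papers. The main new work is to verify its hypothesis for matrix products. We do so through the zeros of $\tr T_n$. At each zero some cyclic permutation of the product has norm $O(n)$, and cyclic permutations preserve the law of the product. No localization theorem is needed.

Section \ref{sec:prelim} collects background on capacities, random products and projective angles. Theorem \ref{thm:potential} is proved in Section \ref{sec:potential}, and Theorem \ref{thm:main} and its corollary in Section \ref{sec:main}.

\begin{notation}
The letter $C$ denotes positive constants that may change from line to line. We write $|X|$ for Lebesgue measure, $u(x)=(\cos x,\sin x)$, and $R_s$ for the rotation by the angle $s$.
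\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Kernels and capacity}
After a dilation of the parameter we may assume that $|J|\leq1/e$. All measures below are supported in $J$.

\begin{definition}
A function $K\colon(0,1/e]\to[1,\infty)$ with $K(1/e)=1$ is an \emph{admissible kernel} if $\Theta(t):=K(t)/\log(1/t)$ is non-increasing and $K(t)/\log^2(1/t)$ is non-decreasing. We put $K(0)=\infty$ and
$$\cE(\mu,\nu)=\iint K(|x-y|)\,d\mu(x)\,d\nu(y),\qquad\cE(\mu)=\cE(\mu,\mu).$$
For an open set $V$, let $\cP(V)$ be the set of probability measures with bounded density and compact support in $V$, and let $\cW(V)=\inf\{\cE(\mu):\mu\in\cP(V)\}$.
\end{definition}

An admissible kernel is continuous and decreasing, and it satisfies
\begin{equation}\label{eq:kernel}
\log\tfrac1t\leq K(t)\leq\log^2\tfrac1t,\qquad K(st)\leq\big(1+\log\tfrac1s\big)^2K(t)\quad(0<s\leq1).
\end{equation}
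Since $K$ is integrable, every measure with bounded density has a continuous potential.

Let $m_{y,r}$ be the uniform probability measure on $[y-r,y+r]$. For $r'\leq r\leq1/(4e)$,
\begin{equation}\label{eq:smear}
\cE(m_{y,r},m_{y',r'})\leq C\,K\big(\max\{|y-y'|,r\}\big).
\end{equation}
Indeed, if $|y-y'|\geq4r$, the supports are at distance at least $|y-y'|/2$. Otherwise we use that the potential of $m_{y,r}$ is at most $\frac1r\int_0^rK\leq CK(4r)$.

For $K(t)=\log(1/t)$, the logarithmic capacity of a Borel set $X$ is $\Capac(X)=\sup e^{-\cE(\mu)}$, the supremum being over probability measures with compact support in $X$. For this kernel $2\cE(\mu,\nu)\leq\cE(\mu)+\cE(\nu)$ for probability measures \cite[Lemma I.1.8]{ST}. Applied to translates of $\mu$, this gives $\cE(\mu*m_{0,r})\leq\cE(\mu)$. Hence
\begin{equation}\label{eq:capW}
\Capac(V)=e^{-\cW(V)}\qquad\text{for open }V,\text{ when }K(t)=\log(1/t).
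\end{equation}

\subsection{Random products}
We use two classical results. Note that $\cS$ is compact by (A2).

\begin{thm}[{\cite{Fur}, \cite[Part A, Chapters II and III]{BL}}]\label{thm:furstenberg}
For every $a\in J$ we have $\lambda(a)>0$, and $\frac1n\EE\log|T_n(a)v|\to\lambda(a)$ uniformly over unit vectors $v$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{DFLY}}]\label{thm:bounded}
If a compact set $\mathcal A\subset\SL$ is not uniformly hyperbolic, then there are matrices $A_n\in\mathcal A$ and a bounded sequence of non-zero vectors $v_n$ such that $v_n=A_nv_{n-1}$ for all $n\in\Z$.
\end{thm}

\subsection{Words and angles}
A \emph{lift} of $A\in\SL$ is an increasing homeomorphism $f$ of $\R$ such that $Au(x)$ is parallel to $u(f(x))$. It satisfies $f(x+\pi)=f(x)+\pi$ and $f'(x)=|Au(x)|^{-2}$.

For $\varphi,\psi>0$ with $\varphi+\psi<\pi$, put
$$\Gamma(\varphi,\psi)=\cot\varphi+\cot\psi=\frac{\sin(\varphi+\psi)}{\sin\varphi\,\sin\psi}>0.$$
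In the orthonormal frames starting with $u(x)$ and $u(f(x))$, the matrix $A$ is triangular. It follows that
\begin{equation}\label{eq:arc}
\Gamma\big(f(x+\varphi)-f(x),\,f(x)-f(x-\psi)\big)=|Au(x)|^2\,\Gamma(\varphi,\psi).
\end{equation}

For $F\in\cS$ choose lifts $f_a$ of $F(a)$ that are continuous in $a$. We may assume that $\kappa\leq1$. Fix $\Lambda\geq e$ such that, for all $F\in\cS$ and $a<b$,
\begin{equation}\label{eq:mono}
\|F(a)\|\leq\Lambda,\qquad\|F(b)-F(a)\|\leq\Lambda(b-a),\qquad\kappa(b-a)\leq f_b-f_a\leq\Lambda(b-a).
\end{equation}
In particular, each $f_a$ is $\Lambda^2$-Lipschitz.

A \emph{word} of length $n$ is an element $w\in\cS^n$. We write $T_w(a)$ for the product of its letters and $f_{w,a}$ for the composition of their lifts. By \eqref{eq:mono},
\begin{equation}\label{eq:lip}
\|T_w(a)-T_w(b)\|\leq n\Lambda^n|a-b|<1\qquad\text{if }|a-b|\leq\Lambda^{-2n}.
\end{equation}

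Let $\tau_w(a)$ be the translation number of $f_{w,a}$. It is continuous and non-decreasing in $a$, and $|f_{w,a}(x)-x-\tau_w(a)|<\pi$ for all $x$. We have $|\tr T_w(a)|<2$ exactly when $\tau_w(a)\notin\pi\Z$, and then $|\tr T_w(a)|=2|\cos\tau_w(a)|$. At such a parameter $f_{w,a}$ is conjugate to a translation, so $\tau_w$ is strictly increasing there by \eqref{eq:mono}. Thus the set
$$Z_w=\{a\in J:\tr T_w(a)=0\}$$
contains exactly one point for each value in $\frac\pi2+\pi\Z$ taken by $\tau_w$. Consequently, for every $x\in\R$,
\begin{equation}\label{eq:count}
\Big|\#(Z_w\cap[a,b])-\frac{f_{w,b}(x)-f_{w,a}(x)}{\pi}\Big|\leq3.
\end{equation}
We write $Z_n$ for $Z_w$ when $w=(F_1,\ldots,F_n)$.

\section{Proof of Theorem \ref{thm:potential}}\label{sec:potential}

We work with an arbitrary admissible kernel and a local hypothesis, since both will be needed later.

\begin{lemma}\label{lem:redistribution}
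Let $U,G\subseteq J$ be open. Suppose that each point of $G$ has a neighbourhood $I_0$ and a constant $C$ such that $\cW(U\cap I)\leq C/|I|$ for all open intervals $I\subseteq I_0$. Then $\cW(U\cap V)=\cW(V)$ for every open set $V\subseteq G$.
\end{lemma}

\begin{proof}
Let $\mu\in\cP(V)$ have density at most $M$. For $\delta>0$ put $I_j=[j\delta,(j+1)\delta)$ and $\alpha_j=\mu(I_j)$, and consider only the indices with $\alpha_j>0$. If $\delta$ is small, these intervals lie in $V$. By compactness of $\supp\mu$, the hypothesis holds on their middle thirds with a single constant. So there are $\nu_j\in\cP(U)$, supported in the middle third of $I_j$, with $\cE(\nu_j)\leq C/\delta$. Following \cite{CCKR}, set
$$\sigma_\delta=\sum_j\alpha_j\nu_j\in\cP(U\cap V).$$
Clearly $\sigma_\delta\to\mu$ weakly as $\delta\to0$.

If $i\neq j$, then $|x-y|\geq|x'-y'|/3$ for all $x\in\supp\nu_i$, $y\in\supp\nu_j$, $x'\in I_i$ and $y'\in I_j$. Since $\alpha_j\leq M\delta$, \eqref{eq:kernel} gives
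$$\cE(\sigma_\delta)\leq\frac C\delta\sum_j\alpha_j^2+\iint K\big(|x'-y'|/3\big)\,d\mu(x')\,d\mu(y')\leq CM+C\cE(\mu)=:M'.$$

The potentials of $\mu$ and $\sigma_\delta$ are continuous. Therefore
$$\lim_{\delta'\to0}\cE(\sigma_\delta,\sigma_{\delta'})=\cE(\sigma_\delta,\mu),\qquad\lim_{\delta\to0}\cE(\sigma_\delta,\mu)=\cE(\mu).$$
Given $\varepsilon>0$ and $N\in\N$, we can thus choose $\delta_1>\cdots>\delta_N$ successively so that $\cE(\sigma_{\delta_i},\sigma_{\delta_j})\leq\cE(\mu)+\varepsilon$ for $i\neq j$. The mean of these $N$ measures belongs to $\cP(U\cap V)$ and has energy at most $\cE(\mu)+\varepsilon+M'/N$. Hence $\cW(U\cap V)\leq\cW(V)$. The reverse inequality is trivial.
\end{proof}

The next lemma passes to countable intersections by a nested construction, as in \cite{KQ}.

\begin{lemma}\label{lem:intersection}
Let $G,U_1,U_2,\ldots\subseteq J$ be open, and suppose that $\cW(U_q\cap V)=\cW(V)$ for all $q$ and all open sets $V\subseteq G$. If $V\subseteq G$ is open and $L>\cW(V)$, then there is a probability measure $\mu$ with compact support in $V\cap\bigcap_qU_q$ and $\cE(\mu)\leq L$.
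\end{lemma}

\begin{proof}
Put $V_0=V$. If $\cW(V_{q-1})<L$, choose $\mu_q\in\cP(U_q\cap V_{q-1})$ with $\cE(\mu_q)<L$. Then choose an open set $V_q\supseteq\supp\mu_q$ with $\overline{V_q}\subseteq U_q\cap V_{q-1}$. We have $\cW(V_q)<L$, so the construction continues. Any weak limit point of $(\mu_q)$ is supported in $\bigcap_q\overline{V_q}$. Its energy is at most $L$, by lower semicontinuity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:potential}]
A dilation changes only the constant $C$, so we may assume that $U\cup G$ lies in an interval of length at most $1/e$. Now apply Lemma \ref{lem:redistribution} with $K(t)=\log(1/t)$, and use \eqref{eq:capW}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with two deterministic facts about the zeros of the trace. The first one produces small norms.

\begin{lemma}\label{lem:cyclic}
Let $0<\varepsilon\leq1$ and $\theta=\varepsilon/(4\log\Lambda)$, and let $n$ be so large that $\Lambda n\leq e^{\varepsilon n/2}$. If $A_1,\ldots,A_n\in\SL$ have norms at most $\Lambda$ and $\tr(A_n\cdots A_1)=0$, then at least $\theta n$ of the $n$ cyclic permutations of the product have norm at most $e^{\varepsilon n}$.
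\end{lemma}

\begin{proof}
Write $A_n\cdots A_1=B_0RB_0^{-1}$ with $B_0\in\SL$ and $R=R_{\pm\pi/2}$. Put $B_j=A_j\cdots A_1B_0$. The $j$-th cyclic permutation is $W_j=B_jRB_j^{-1}$, so $\|W_j\|\leq\|B_j\|^2$.

Let $s_j$ be a unit vector with $|B_js_j|=\|B_j\|^{-1}$. Since $B_n=B_0R$, we may take $s_n=R^{-1}s_0$, which is orthogonal to $s_0$. Now
$$\|B_j\|\,|\sin\angle(s_j,s_{j+1})|\leq|B_js_{j+1}|\leq\Lambda|B_{j+1}s_{j+1}|=\Lambda\|B_{j+1}\|^{-1}.$$
The quantity $|\sin\angle|$ is a metric on lines. Summing over $j$, we get $1\leq\Lambda n/\min_j\|B_j\|^2$. So $\|W_j\|\leq\Lambda n$ for some $j$.

Finally, $W_{i+1}=A_{i+1}W_iA_{i+1}^{-1}$, with indices taken modulo $n$. Hence $\|W_{j+i}\|\leq\Lambda^{2i}\Lambda n\leq e^{\varepsilon n}$ for $0\leq i\leq\theta n$.
\end{proof}

The second fact limits the clustering of the zeros. It uses subharmonicity in the manner of Craig and Simon \cite{CS}. Since our maps are only Lipschitz, we first compare with an analytic family.

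\begin{lemma}\label{lem:cluster}
There is $C$ such that, for every word $w$ of length $n$, every $a\in J$ and $0<r<1$,
$$\sum_{y\in Z_w}\log\frac1{\max\{|y-a|,r\}}\leq C\Big(n+\log\frac1r\Big).$$
In particular, $\#Z_w\leq Cn$.
\end{lemma}

\begin{proof}
Let $A_1,\ldots,A_n$ be the letters of $w$ evaluated at $a$, and let $f_1,\ldots,f_n$ be their lifts. Choose $x\in\R$ and a unit vector $v$ with $\langle T_w(a)u(x),v\rangle=\|T_w(a)\|$. The entire function
$$Q(s)=\langle R_sA_n\cdots R_sA_1u(x),v\rangle$$
satisfies $Q(0)\geq1$ and $|Q(s)|\leq(\Lambda e^{|s|})^n$. Let $n_Q(t)$ be the number of its zeros in $|s|\leq t$. By Jensen's formula, $\int_0^1n_Q(\Lambda t)\,dt/t\leq Cn$.

For real $s$ put $g(s)=(f_n+s)\circ\cdots\circ(f_1+s)(x)$. This function is continuous, and $Q(s)=0$ whenever $u(g(s))\perp v$. So $n_Q(\Lambda t)\geq(g(\Lambda t)-g(-\Lambda t))/\pi-1$. By \eqref{eq:mono}, we have $g(-\Lambda t)\leq f_{w,b}(x)\leq g(\Lambda t)$ when $|b-a|\leq t$. Then \eqref{eq:count} gives
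$$\#(Z_w\cap[a-t,a+t])\leq n_Q(\Lambda t)+4.$$
Integrating against $dt/t$ over $[r,1]$ proves the first claim. The second follows by taking $r=1/e$.
\end{proof}

Next we single out the parameters at which every vector can be contracted. Let $\cG$ be the set of interior points $a$ of $J$ such that, for every unit vector $v$, some word $w$ satisfies $|T_w(a)v|<1/2$. By compactness of the unit circle, $\cG$ is open. The following lemma is a quantitative statement in the spirit of Johnson's theorem \cite{Joh}.

\begin{lemma}\label{lem:good}
There is $C$ such that $|\cG\cap I|\geq\exp(-C/|I|)$ for every open interval $I\subseteq J$ whose midpoint lies in $\Sigma$.
\end{lemma}

\begin{proof}
Write $I=(a-2t,a+2t)$, and put $\eta=\kappa t$ and $\ell=\lfloor2\Lambda/\eta\rfloor+1$. We first find a word of length $4\ell$ whose trace vanishes somewhere in $[a-t,a+t]$.

By Theorem \ref{thm:bounded}, there are letters $H_n\in\cS$ and a bounded sequence $v_n=H_n(a)v_{n-1}\neq0$, $n\in\Z$. Put $p_n=|v_n|^2$. Let $P$ be the supremum of $\sum p_n$ over blocks of $\ell$ consecutive indices. Take a block whose sum is at least $P/2$, and shift the indices so that $0$ is a median of the weights $p_n$ in this block. Since $p_{n+1}\geq\Lambda^{-2}p_n$, we obtain
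\begin{equation}\label{eq:median}
\sum_{-\ell<n\leq0}p_n\geq\frac P4,\qquad\sum_{0<n\leq\ell}p_n\geq\frac P{4\Lambda^2}.
\end{equation}

Let $f_n$ be the lift of $H_n(a)$, and let $x_n=f_n(x_{n-1})$ be angles of the lines $\R v_n$. Define two further sequences, indexed by $\Z$, by
$$x_0^\pm=x_0,\qquad x_n^\pm=f_n(x_{n-1}^\pm)\pm\eta.$$
We claim that
\begin{equation}\label{eq:gaps}
x^+_{2\ell}-x^-_{2\ell}\geq\pi,\qquad x^-_{-2\ell}-x^+_{-2\ell}\geq\pi.
\end{equation}

Suppose that the first inequality fails. Then $x_n^+-x_n^-<\pi$ for all $0\leq n\leq2\ell$, so
$$\gamma_n=\Gamma(x_n^+-x_n,\,x_n-x_n^-)/p_n$$
is positive for $1\leq n\leq2\ell$. Put $\gamma_0=\infty$. By \eqref{eq:arc}, applying $f_n$ leaves this quotient unchanged. The subsequent shift by $\pm\eta$ increases both arguments of $\Gamma$ by $\eta$, and
$$\frac d{ds}\Gamma(\varphi+s,\psi+s)=-2-\cot^2(\varphi+s)-\cot^2(\psi+s)\leq-2-\frac{\Gamma^2}2.$$
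Therefore
$$\frac1{\gamma_n}\geq\frac1{\gamma_{n-1}}+\frac{\eta p_n}2,\qquad\gamma_n\leq\gamma_{n-1}-\frac{2\eta}{p_n}.$$
The first inequality and \eqref{eq:median} give $\gamma_\ell\leq8\Lambda^2/(\eta P)$. By the Cauchy--Schwarz inequality, $\sum_{\ell<n\leq2\ell}1/p_n\geq\ell^2/P$. The second inequality then gives
$$\gamma_{2\ell}\leq\frac{8\Lambda^2}{\eta P}-\frac{2\eta\ell^2}P<0,$$
a contradiction.

The other half of \eqref{eq:gaps} is proved in the same way, using $x^\pm_{n-1}=f_n^{-1}(x_n^\pm\mp\eta)$. The shifts now occur with the weights $p_0,p_{-1},\ldots,p_{-2\ell+1}$, and we use the first estimate in \eqref{eq:median}.

Let $w=(H_{-2\ell+1},\ldots,H_{2\ell})$. For $x\in[x^+_{-2\ell},x^-_{-2\ell}]$, \eqref{eq:mono} gives $f_{w,a+t}(x)\geq x^+_{2\ell}$ and $f_{w,a-t}(x)\leq x^-_{2\ell}$. By \eqref{eq:gaps}, the inequality $f_{w,a+t}\geq f_{w,a-t}+\pi$ holds on a full period, and hence everywhere. So $\tau_w(a+t)\geq\tau_w(a-t)+\pi$, and $Z_w$ contains a point $y\in[a-t,a+t]$.

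By \eqref{eq:lip}, we have $|\tr T_w(b)|<2$ whenever $|b-y|<\min\{t,\Lambda^{-8\ell}\}$. These parameters form a subinterval of $I$ of length at least $\exp(-C/|I|)$, on which $\tau_w$ is strictly increasing. So $T_w(b)$ is conjugate to an irrational rotation for all but countably many of them.

Fix such a $b$. The powers of $T_w(b)$ have norms bounded by some $D$, and they move any line arbitrarily close to any other line. By Theorem \ref{thm:furstenberg}, some word $w'$ satisfies $\|T_{w'}(b)\|>2D$. This matrix contracts an open set of directions by a factor less than $1/(2D)$. Thus, for each unit vector $v$, there is $k$ with $|T_{w'}(b)T_w(b)^kv|<1/2$. That is, $b\in\cG$.
\end{proof}

On $\cG$, the expected number of zeros obeys power bounds from both sides. The upper bound uses Le Page's contraction on average \cite{LP}.

\begin{lemma}\label{lem:mean}
Every point of $\cG$ lies in an open interval $I_0\subseteq\cG$ for which there are $\alpha\in(0,1]$ and $\beta,C>0$ such that, for all $[a,b]\subset I_0$,
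\begin{enumerate}[\normalfont(a)]
\item $\EE\,\#(Z_n\cap[a,b])\leq Cn(b-a)^\alpha+3$ for all $n$;
\item $\liminf_{n}\frac1n\EE\,\#(Z_n\cap[a,b])\geq(b-a)^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=b-a$. Let $x_n$ and $y_n$ be the orbits of $0$ under the lifts of $F_1,F_2,\ldots$ at the parameters $a$ and $b$, respectively. By \eqref{eq:count}, it is enough to estimate the expectation of $D_n=y_n-x_n$.

(a) By Theorem \ref{thm:furstenberg} and continuity, we can choose $k$ and $I_0$ so that $\EE\log|T_k(a)v|\geq1$ for all $a\in I_0$ and all unit vectors $v$. These logarithms are bounded by $k\log\Lambda$ in absolute value. Hence $\EE|T_k(a)v|^{-2\alpha}\leq1-\alpha$ for a small $\alpha>0$.

A matrix $A\in\SL$ divides the sine of the angle between unit vectors $v,v'$ by $|Av|\,|Av'|$. Put $d_n=|\sin D_n|$. By independence, the Cauchy--Schwarz inequality and \eqref{eq:mono},
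$$\EE\,d_{n+k}^\alpha\leq(1-\alpha)\,\EE\,d_n^\alpha+Ct^\alpha.$$
Also, $d_n\leq Ct$ for $n<k$. So $\EE\,d_n\leq\EE\,d_n^\alpha\leq Ct^\alpha$ for all $n$.

The lifts are $\Lambda^2$-Lipschitz and commute with the translation by $\pi$, so $|D_{n+1}-D_n|\leq Cd_n+\Lambda t$. Summing, we obtain $\EE D_n\leq Cnt^\alpha$.

(b) An inequality $|T_w(a)v|<1/2$ persists under small changes of $a$, $v$ and $w$, and every neighbourhood of a word has positive probability. By compactness, after shrinking $I_0$, there are $k'\in\N$ and $p>0$ such that
$$\PP\Big(\min_{j\leq k'}|T_j(a)v|\leq\tfrac12\Big)\geq p\qquad(a\in I_0,\ |v|=1).$$
Put $\eta=\kappa t$, and let $l$ be the least integer with $2^{-l}\leq\eta/(3\Lambda)$. By the strong Markov property,
\begin{equation}\label{eq:steer}
\PP\Big(\min_{j\leq k'l}|T_j(a)v|\leq\frac\eta{3\Lambda}\Big)\geq p^l.
\end{equation}

The integers $\lfloor D_n/\pi\rfloor$ do not decrease with $n$. Suppose that $D_{n-1}\geq m\pi$ with $m\in\Z$. Then $D_n\geq m\pi+\eta$ by \eqref{eq:mono}. Condition on $F_1,\ldots,F_n$ and apply \eqref{eq:steer} to $v=u(x_n+\eta/2)$. With probability at least $p^l$, there is $j\leq k'l$ such that the next $j$ letters, evaluated at $a$, contract $v$ by a factor at most $\eta/(3\Lambda)$.

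In that case, \eqref{eq:arc} shows that these letters map the two halves of $[x_n,x_n+\eta]$ to intervals whose lengths $\varphi,\psi$ satisfy
$$\Gamma(\varphi,\psi)\leq\frac{\eta^2}{9\Lambda^2}\cdot2\cot\frac\eta2\leq\frac{4\eta}{9\Lambda^2}<1.$$
This forces $\varphi+\psi>\pi/2$. Therefore
$$\pi-\varphi-\psi\leq\frac\pi2\sin(\varphi+\psi)\leq\frac\pi2\,\Gamma(\varphi,\psi)\leq\frac\eta{\Lambda^2}.$$
So $D_{n+j}\geq(m+1)\pi-\eta/\Lambda^2$. The next letter multiplies this deficit by at most $\Lambda^2$ and adds at least $\eta$. Hence $D_{n+j+1}\geq(m+1)\pi$.

We have shown that, in each block of $k'l+2$ steps, $\lfloor D_n/\pi\rfloor$ increases with conditional probability at least $p^l$. Thus $\liminf_n\EE D_n/(\pi n)\geq p^l/(k'l+2)$. Since $l\leq C\log(1/t)$ and $t\leq1/e$, the right-hand side is at least $t^\beta$ for a suitable $\beta$.
\end{proof}

For $q\in\N$, consider the random open set
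$$U_q=\{a\in\operatorname{int}J:\|T_n(a)\|<e^{n/q}\text{ for some }n\geq q\}.$$
Observe that $\bigcap_qU_q=S_0\cap\operatorname{int}J$.

\begin{lemma}\label{lem:energy}
Let $K$ be an admissible kernel with $\int_0dt/(tK(t))=\infty$. Let $q\in\N$, and let $I_0$ be as in Lemma \ref{lem:mean}. There is a non-random constant $C$ such that, for each open interval $I\subseteq I_0$, almost surely
$$\cW(U_q\cap I)\leq C\log^2(1/|I|).$$
\end{lemma}

\begin{proof}
The constants in this proof may depend on $K$, $q$ and $I_0$, but not on $I$. Put $\varepsilon=1/(3q)$, and fix an integer $B\geq1+\varepsilon^{-1}\log\Lambda$. Cut the sequence $F_1,F_2,\ldots$ into consecutive words $w_1,w_2,\ldots$ of lengths $n_i=B^i$. These words are independent. Let $I'$ be the closed middle third of $I$, and put
$$Y_i=\{y\in Z_{w_i}\cap I':\|T_{w_i}(y)\|\leq e^{\varepsilon n_i}\},\qquad r_i=\Lambda^{-2n_i},\qquad\Theta_i=\Theta(r_i).$$
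From now on we consider only indices $i\geq i_0$, where $i_0$ is large, non-random, and may depend on $I$.

Let $N_i=n_1+\cdots+n_i$, so that $\Lambda^{N_{i-1}}\leq e^{\varepsilon n_i}$. If $y\in Y_i$ and $|a-y|\leq r_i$, then \eqref{eq:lip} gives
$$\|T_{N_i}(a)\|\leq(e^{\varepsilon n_i}+1)\,e^{\varepsilon n_i}<e^{N_i/q}.$$
Hence $[y-r_i,y+r_i]\subseteq U_q\cap I$.

A cyclic permutation of $w_i$ changes neither its law nor the set $Z_{w_i}$. Averaging over the $n_i$ cyclic permutations, we deduce from Lemmas \ref{lem:cyclic} and \ref{lem:mean}(b) that
$$h_i:=\frac{\EE\,\#Y_i}{n_i}\geq\theta\,\frac{\EE\,\#(Z_{w_i}\cap I')}{n_i}\geq h:=\frac\theta2|I'|^\beta.$$
Define the independent random measures
$$\sigma_i=\frac1{h_in_i}\sum_{y\in Y_i}m_{y,r_i}.$$
Each has expected mass $1$. By Lemma \ref{lem:cluster}, each has mass at most $C/h$.

We first estimate the self-energies. We have $K(t)\leq\Theta_i\log(1/t)$ for $t\geq r_i$, and $\log(1/r_i)=2n_i\log\Lambda$. So \eqref{eq:smear} and Lemma \ref{lem:cluster} give
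\begin{equation}\label{eq:self}
\cE(\sigma_i)\leq\frac{C\Theta_i}{h^2n_i^2}\sum_{x,y\in Z_{w_i}}\log\frac1{\max\{|x-y|,r_i\}}\leq\frac{C\Theta_i}{h^2}.
\end{equation}

Next let $i<j$. Put $t_0=h^{2/\alpha}$; we may assume that $r_i\leq t_0$. For every $s\geq0$,
$$K(\max\{s,r_i\})\leq K(t_0)+\int_{r_i}^{t_0}\mathbf 1_{\{s\leq t\}}\,(-dK(t)).$$
Using \eqref{eq:smear}, independence and Lemma \ref{lem:mean}(a), we obtain
\begin{align*}
\EE\,\cE(\sigma_i,\sigma_j)&\leq C\sup_{x\in I'}\frac1{h_jn_j}\,\EE\sum_{y\in Y_j}K(\max\{|x-y|,r_i\})\\
&\leq CK(t_0)+\frac Ch\int_{r_i}^{t_0}\Big(t^\alpha+\frac1{n_j}\Big)(-dK(t)).
\end{align*}
By \eqref{eq:kernel} and integration by parts, $\int_0^{t_0}t^\alpha(-dK(t))\leq Ct_0^{\alpha/2}=Ch$. Moreover, $K(t_0)\leq C\log^2(1/|I|)$ and $K(r_i)\leq C\Theta_in_i$. Thus
\begin{equation}\label{eq:mutual}
\EE\,\cE(\sigma_i,\sigma_j)\leq C\log^2\frac1{|I|}+\frac Ch\,\Theta_iB^{i-j}.
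\end{equation}

Since $\int_{r_{i+1}}^{r_i}dt/(tK(t))\leq(\log B)/\Theta_i$, the hypothesis on $K$ gives $\sum_i1/\Theta_i=\infty$. Take a finite set $X$ of indices for which $S=\sum_{i\in X}1/\Theta_i$ is large, and put
$$c_i=\frac1{S\Theta_i},\qquad\sigma=\sum_{i\in X}c_i\sigma_i.$$
Then $\sum c_i=1$ and $c_i\leq1/S$. So the mass of $\sigma$ has expectation $1$ and variance at most $C/(h^2S)$. By \eqref{eq:self} and \eqref{eq:mutual},
$$\EE\,\cE(\sigma)\leq C\log^2\frac1{|I|}+\frac C{h^2S}.$$

If $S$ is large enough, Chebyshev's and Markov's inequalities show that, with probability at least $1/2$, the measure $\sigma$ has mass at least $1/2$ and energy at most $C\log^2(1/|I|)$. On this event, its normalization belongs to $\cP(U_q\cap I)$ and gives the desired bound. There are infinitely many disjoint sets $X$ of this kind, and the corresponding events are independent. Almost surely, one of them occurs.
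\end{proof}

We can now prove the main result.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Fix an admissible kernel with $\int_0dt/(tK(t))=\infty$. Cover $\cG$ by countably many intervals $I_0$ as in Lemma \ref{lem:mean}. Almost surely, the conclusion of Lemma \ref{lem:energy} holds for all these $I_0$, all $q$, and all $I\subseteq I_0$ with rational endpoints. After enlarging the constants, it holds for all open intervals $I\subseteq I_0$.

Since $\log^2(1/|I|)\leq C/|I|$, Lemma \ref{lem:redistribution} gives $\cW(U_q\cap V)=\cW(V)$ for all $q$ and all open sets $V\subseteq\cG$. By Lemma \ref{lem:intersection}, almost surely the following holds:
\begin{equation}\label{eq:final}
\begin{gathered}
\text{if $V\subseteq\cG$ is open and $L>\cW(V)$, then there is a probability measure $\mu$}\\
\text{with compact support in $S_0\cap V$ and $\cE(\mu)\leq L$.}
\end{gathered}
\end{equation}

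(a) Take $K(t)=\log(1/t)$. By \eqref{eq:final} and \eqref{eq:capW}, we have $\Capac(S_0\cap V)\geq\Capac(\cG\cap V)$ for every open set $V$. A Borel set $X\subset\R$ has capacity at least $|X|/4$. So Lemma \ref{lem:good} shows that Theorem \ref{thm:potential} applies with $U=\cG$ and $G=\operatorname{int}\Sigma$. Hence $\Capac(\cG\cap V)=\Capac(V)$ for every open set $V\subseteq\Sigma$. Since $S_0\subseteq S_e$, this proves (a).

(b) Choose a small $t_1>0$. Let $K(t)=\log(1/t)$ on $[t_1,1/e]$, and let $K=c/\rho$ on $(0,t_1]$, with $c$ chosen so that $K$ is continuous. This kernel is admissible, and $\int_0dt/(tK(t))=\infty$. By \eqref{eq:kernel}, the initial dilation of the parameter changes $\mathcal H^\rho$ only by a bounded factor.

If $V\subseteq\Sigma$ is open and non-empty, then so is $\cG\cap V$, by Lemma \ref{lem:good}. Thus $\cW(\cG\cap V)<\infty$, and \eqref{eq:final} provides a probability measure $\mu$ of finite energy supported in $S_0\cap V$. For $\mu$-almost every $x$,
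$$K(r)\,\mu([x-r,x+r])\leq\int_{|x-y|\leq r}K(|x-y|)\,d\mu(y)\longrightarrow0\qquad(r\to0).$$
The mass distribution principle now gives $\mathcal H^\rho(S_0\cap V)=\infty$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:anderson}]
As in \cite{GK}, we group the matrices in pairs, $F(E)=\Pi(E-\omega_2)\Pi(E-\omega_1)$. This does not change $S_0$. Use the parameter $a=-E$ on a compact interval containing $-\Sigma$. Condition (A2) is clear. For $v=(v_1,v_2)$,
$$\frac d{da}\arg Fv=\frac{v_1^2+((E-\omega_1)v_1-v_2)^2}{|Fv|^2},$$
which is bounded below by a positive constant. This gives (A3).

Let $s\neq s'$ be two points of $E-\supp\omega_1$. The group in (A1) contains
$$\Pi(s)\Pi(s')^{-1}=\begin{pmatrix}1&s-s'\\0&1\end{pmatrix}\qquad\text{and}\qquad\Pi(s')^{-1}\Pi(s)=\begin{pmatrix}1&0\\s'-s&1\end{pmatrix}.$$
These are non-trivial unipotent matrices with different invariant lines, so (A1) holds.

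If $E\in\Sigma$, then $|s|\leq2$ for some $s\in E-\supp\omega_1$. The powers of $\Pi(s)$ grow at most linearly, so $E$ is not uniformly hyperbolic. If $E\notin\Sigma$, then $|E-\omega_n|\geq2+c$ for some $c>0$ and all $n$. Induction gives $\|T_n(E)\|\geq(1+c)^n$, so $S_0\subseteq\Sigma$.

Finally, $\Sigma$ is a finite union of non-degenerate closed intervals, so it differs from its interior by a finite set. The result follows by applying Theorem \ref{thm:main} to $V\cap\operatorname{int}\Sigma$.
\end{proof}

\end{document}
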